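\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Ad}{\mathsf{Ad}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
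\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \emph{#1.}}

\begin{document}

\title[The associative Yang--Baxter equation without non-degeneracy]{Semi-stable sheaves, square-tiled surfaces and the associative Yang--Baxter equation without non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unitary solutions of the associative Yang--Baxter equation (AYBE), assuming neither non-degeneracy nor any condition on the poles. We show that every such solution is uniquely the direct sum of an elliptic part, a trigonometric part, and a part whose irreducible constituents are rational. The first two parts are given by closed formulae. They include the solutions of Burban and Henrich, as well as solutions with poles of arbitrarily high order in both spectral parameters. The third part is a sum of rational solutions in the completely reducible case, but in general it can involve arbitrary meromorphic functions.
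\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a point $\tau$ of the upper half-plane, let $\theta$ be the odd Jacobi theta-function of the lattice $\ZZ+\tau\ZZ$, and let
$$
\sigma(u,x)=\frac{\theta'(0)\,\theta(u+x)}{\theta(u)\,\theta(x)}
$$
be the Kronecker function. As a function of $x$, it has period $1$, acquires the factor $e^{-2\pi iu}$ under $x\mapsto x+\tau$, and has simple poles on the lattice, with residue $1$ at the origin. By Fay's identity it is a scalar solution of Polishchuk's \emph{associative Yang--Baxter equation} \cite{P1}
\begin{equation}\label{E:AYBE}
r^{12}(u,x)r^{23}(u+v,y)=r^{13}(u+v,x+y)r^{12}(-v,x)+r^{23}(v,y)r^{13}(u,x+y).
\end{equation}
Here $r:(\CC^2,0)\to\End(V)\ot\End(V)$ is a meromorphic germ and $V$ is a finite-dimensional complex vector space. One calls $r$ \emph{unitary} if $r^{21}(-u,-x)=-r(u,x)$, and \emph{non-degenerate} if its generic value is a tensor of maximal rank.

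Polishchuk conjectured in \cite{P1} that non-degenerate unitary solutions are elliptic, trigonometric or rational, as in the theorem of Belavin and Drinfeld \cite{BD}. Under the additional assumption
\begin{equation}\label{E:Laurent}
r(u,x)=\frac{1\ot1}{u}+O(1),
\end{equation}
the elliptic and trigonometric ones were classified by Polishchuk and Schedler \cite{P1,Sch,P2}. The former come from stable bundles on elliptic curves \cite{P1,BK,BP}. The latter come from square-tiled surfaces with one horizontal and one vertical cylinder, by a theorem of Lekili and Polishchuk \cite{LP}, and also from orders on a nodal cubic \cite{P3}. Burban and Henrich \cite[Theorem 2.2]{BH} went beyond (\ref{E:Laurent}). To every $B\in\GL_n(\CC)$, viewed as a semi-stable bundle of degree zero, they attached a non-degenerate unitary solution $r_B$, which can have higher order poles in $u$. Its poles in $x$ are simple, and for a non-degenerate solution a pole at $x=0$ is always simple \cite[Lemma 1.3]{P2}.

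In this paper we drop both (\ref{E:Laurent}) and non-degeneracy. In particular, the results apply to solutions over any finite-dimensional associative algebra. New solutions appear in this generality. For instance, let $V=\CC^2\ot\CC^2$, $X=e_{12}\ot1$ and $Y=1\ot e_{12}$, and let $P'\in\End(V\ot V)$ interchange the first factors of the two copies of $V$. Then
$$
r(u,x)=\sum_{k,l=0}^{2}\frac{\partial_u^k\partial_x^l\sigma(u,x)}{k!\,l!}\,(X\ot1-1\ot X)^k\,(Y\ot1-1\ot Y)^l\,P'
$$
is a unitary solution with triple poles along both axes.

Our main result, Theorem \ref{T:main}, extends the construction of \cite{BH} and proves a converse. It says that \emph{every} unitary solution is uniquely a direct sum $r_{\mathrm{ell}}\oplus r_{\mathrm{trig}}\oplus r_0$ of the following kind.
\begin{enumerate}
\item The part $r_{\mathrm{ell}}$ is a sum of explicit solutions, each attached to a semi-stable bundle of arbitrary degree and a torsion sheaf on an elliptic curve.
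\item The part $r_{\mathrm{trig}}$ is a sum of explicit solutions, each attached to a square-tiled surface with any number of horizontal and vertical cylinders, carrying local systems of any rank.
\item All irreducible constituents of $r_0$ are rational in $x$, up to equivalence. If $r$ is completely reducible, then $r_0$ is itself a sum of rational solutions.
\end{enumerate}
For non-degenerate $r$ only one summand occurs, and one gets the trichotomy conjectured in \cite{P1}, with rationality understood in the variable $x$. We give no list of the possible $r_0$. They depend on arbitrary functions, and the second assertion of (3) is false without complete reducibility, see Subsection \ref{SS:third}.

The method rests on the fact that the principal part of a solution at a pole is multiplicative. This yields central idempotents, which take over the role of non-degeneracy. The use of meromorphic continuation, of the group of poles and of a Cayley transform goes back to \cite{BD}; it was adapted to non-degenerate solutions of (\ref{E:AYBE}) in \cite{P2}.

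\section{Outline of the construction}\label{S:construction}

From now on, \emph{solution} means unitary solution of (\ref{E:AYBE}). We write $P$ for the flip of tensor factors, $a^{(1)}=a\ot1$ and $a^{(2)}=1\ot a$.

Let $A=A(r)\subseteq\End(V)$ be the smallest subspace such that $r$ takes values in $A\ot A$. We shall see that $A$ is a subalgebra, possibly without unit. For $A$-modules $S,S'$ let $r_{S,S'}$ be the image of $r$ in $\End(S)\ot\End(S')$. Then $r_S:=r_{S,S}$ is a solution, called a \emph{subquotient} of $r$ if $S$ is a subquotient of $V$. We call $r$ \emph{irreducible} or \emph{completely reducible} if the module $V$ is so. A \emph{constituent} of $r$ is an irreducible solution obtained by passing to subquotients repeatedly. (Repetition matters, since $A(r_S)$ can be smaller than the image of $A$.) The \emph{direct sum} of solutions on $V'$ and $V''$ is the solution on $V'\oplus V''$ extending them by zero on $V'\ot V''$ and $V''\ot V'$.

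A \emph{symmetry} of $r$ is an element $\beta\in\End(V)$ with $[\beta^{(1)}+\beta^{(2)},r]=0$. As in \cite[Theorem 0.1]{P2}, \emph{equivalence} of solutions is generated by isomorphisms of vector spaces, by the rescalings $r\mapsto c_0e^{c_1ux}r(c_2u,c_3x)$ with $c_0c_2c_3\ne0$, and by the twists
\begin{equation}\label{E:twists}
r\mapsto e^{x\beta^{(1)}}r\,e^{-x\beta^{(1)}},\qquad r\mapsto e^{u\beta^{(1)}}r\,e^{-u\beta^{(2)}},
\end{equation}
where $\beta$ is a symmetry.

\medskip
An \emph{elliptic datum} consists of $\tau$, a vector space $S\neq0$ and two commuting automorphisms $\phi_1,\phi_\tau$ of the algebra $M=\End(S)$. Choose commuting linear operators $\mathsf a,\mathsf b$ on $M$ with $\phi_1=e^{2\pi i\mathsf a}$ and $\phi_\tau=e^{2\pi i\mathsf b}$, and put
\begin{equation}\label{E:ell}
r(u,x)=\bigl(e^{2\pi ix\mathsf a}\,\sigma(u+\tau\mathsf a-\mathsf b,\,x)\ot1\bigr)(P).
\end{equation}

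A \emph{trigonometric datum} consists of the following.
\begin{itemize}
\item A finite set $Q$ with two permutations $\sh,\sv$, and a subset $F\subset Q$ containing no cycle of $\sh$ or of $\sv$, such that $\sh\sv q=\sv\sh q$ for $q\in F$.
\item Functions $\alpha,\ell:Q\to\CC$ with $\alpha(\sv q)=\alpha(q)$ and $\ell(\sh q)=\ell(q)$ for $q\in F$. The sum of $\alpha$ over each cycle of $\sh$ and the sum of $\ell$ over each cycle of $\sv$ must be non-zero.
\item A vector space $S=\bigoplus_{q\in Q}U_q$ with all $U_q\ne0$, and $T\in\GL(S)$ with $T(U_q)=U_{\sh q}$.
\end{itemize}
Let $p_q$ be the projector onto $U_q$. Following \cite{LP}, call a triple $(q,k,m)$ with $k,m\ge0$ a \emph{rectangle} if $\sv^b\sh^aq\in F$ whenever $0\le a<k$ and $0\le b<m$. Put
$$
t_{q,k,m}(u,x)=\exp\Bigl(u\sum_{a=0}^{k-1}\alpha(\sh^aq)+x\sum_{b=0}^{m-1}\ell(\sv^bq)\Bigr)\,\bigl(T^kp_{\sv^mq}\ot p_qT^{-k}\bigr)P
$$
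and, summing over rectangles,
\begin{equation}\label{E:trig}
r(u,x)=\sum_{k,m\ge0}t_{q,k,m}(u,x)-\sum_{k,m\ge1}t^{21}_{q,k,m}(-u,-x).
\end{equation}
Only finitely many rectangles have $km\ne0$. The other terms form finitely many geometric series, each of which is replaced by its meromorphic sum. For a cycle $j$ of $\sv$ let $S_j=\bigoplus_{q\in j}U_q$. Then (\ref{E:trig}) takes values in $M\ot M$, where $M=\prod_j\End(S_j)$.

In both cases (with a single $S_j=S$ in the first) choose non-zero vector spaces $W_j$ and operators $Y_j\in\End(W_j)$. On $V=\bigoplus_jS_j\ot W_j$ the operator $Y=\bigoplus_j1\ot Y_j$ commutes with $M$. Hence the holomorphic functional calculus defines
\begin{equation}\label{E:shift}
r^Y(u,x)=r\bigl(u,\,x+Y^{(1)}-Y^{(2)}\bigr).
\end{equation}

\begin{definition}
A solution is \emph{elliptic}, respectively \emph{trigonometric}, if it is equivalent to some $r^Y$ with $r$ given by (\ref{E:ell}), respectively by (\ref{E:trig}). It is \emph{rational} if it is equivalent to a solution $r$ such that, for some $0\ne d\in\CC[x]$, the product $d(x)r(u,x)$ is a polynomial in $x$ with coefficients meromorphic in $u$.
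\end{definition}

\begin{theorem}\label{T:main}
\
\begin{enumerate}
\item For every elliptic or trigonometric datum and every $Y$, the function $r^Y$ is a solution, meromorphic on $\CC\times\CC$.
\item For any solution $r$ there is a unique decomposition $V=V_{\mathrm{ell}}\oplus V_{\mathrm{trig}}\oplus V_0$ such that
$$
r=r_{\mathrm{ell}}\oplus r_{\mathrm{trig}}\oplus r_0,
$$
where $r_{\mathrm{ell}}$ is a direct sum of elliptic solutions, $r_{\mathrm{trig}}$ is a direct sum of trigonometric solutions, and all constituents of $r_0$ are rational.
\item If $r$ is completely reducible, then $r_0$ is a direct sum of rational solutions.
\item A non-zero solution is irreducible if and only if it is non-degenerate.
\end{enumerate}
\end{theorem}

\begin{remark}
The data have a geometric meaning, which the proof does not use. The pair $(\phi_1,\phi_\tau)$ defines a flat bundle of algebras on $\CC/(\ZZ+\tau\ZZ)$. It is the endomorphism bundle of a semi-stable bundle, and by Atiyah's classification \cite{At} every semi-stable bundle occurs. For stable bundles, (\ref{E:ell}) is the known solution of \cite{P1,BP}. The pair $(W,Y)$ defines a torsion sheaf. The triple $(Q,\sh,\sv)$ is a square-tiled surface, $F$ is its set of unpunctured corners, and $T$ and $Y$ describe local systems along its horizontal and vertical cylinders. For transitive $\sh,\sv$ and one-dimensional $U_q$, formula (\ref{E:trig}) is, up to conventions and equivalence, that of \cite{P2,LP}.
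\end{remark}

\section{Proof of the main theorem}

\subsection{Irreducible modules with a pole}
Let $r$ be a solution, defined on $\Delta\times\Delta$ for a small disc $\Delta$ around $0$. A change of variables turns (\ref{E:AYBE}) into
\begin{equation}\label{E:star}
r^{13}(u,x)r^{12}(v,y)=r^{12}(u+v,y)r^{23}(u,x-y)-r^{23}(-v,x-y)r^{13}(u+v,x).
\end{equation}
It is often convenient to put $x=x_1-x_3$ and $y=x_1-x_2$. By ``(\ref{E:star}) on $(S,S',S'')$'' we mean its image in $\End(S\ot S'\ot S'')$. We write $\partial$ for the derivative in the second spectral variable. The \emph{operator} of $r_{S,S'}$ is the linear map
$$
\rho(u,x):\End(S')\to\End(S),\qquad b\mapsto\tr_2\bigl(r_{S,S'}(u,x)\,b^{(2)}\bigr).
$$
The operator of $P$ is the identity.

The word \emph{generic} will mean: outside a countable set. Countably many meromorphic vector functions of $u$ span a space whose dimension is generically constant. If the ambient space is finite-dimensional, these spaces extend to a holomorphic family over all of $\Delta$, and inclusions between such families extend by continuity.

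Let $A_u$ be the span of the first tensor components of $r(u,x)$ for all $x$. The first factor of (\ref{E:star}) shows that $A_uA_v\subseteq A_{u+v}$. By unitarity the $A_u$ span $A$, so $A$ is an algebra.

\begin{lemma}\label{L:onto}
Let $S$ be an irreducible $A$-module with $AS\ne0$, and $M=\End(S)$. Then $A_u\to M$ is surjective for generic $u$.
\end{lemma}

\begin{proof}
Let $\bar A_u$ be the holomorphic family of images. By Burnside's theorem its members span $M$. Call a holomorphic family $B_u\subseteq M$, defined near $0$, an \emph{ideal} if $\bar A_uB_v+B_v\bar A_u\subseteq B_{u+v}$. Small shifts, generic sums and generic intersections of ideals are ideals. The members of a non-zero ideal span a two-sided ideal of $M$, hence all of $M$.

Choose a non-zero ideal $B\subseteq\bar A$ of minimal dimension. Choose a maximal collection of small numbers $c_k$ for which the sum $\Sigma_u=\sum_kB_{u+c_k}$ is generically direct. For every small $c$, the ideal $B_u\cap\Sigma_{u-c}$ is non-zero and therefore equals $B_u$. Thus $\Sigma_u=M$.

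For small generic $u$ write $1=\sum b_k$ with $b_k\in B_{u+c_k}$. If $a\in\bar A_v$ with $v$ near $0$, then $ab_k$ and $b_ka$ are both the component of $a$ in $B_{u+v+c_k}$. So each $b_k$ is a scalar. It follows that $1\in\bar A_u$ for uncountably many $u$, hence for all $u$. Then $\bar A_v\subseteq\bar A_{u+v}$, so the family is constant and equal to $M$.
\end{proof}

\noindent
An irreducible $A$-module $S$ is called \emph{polar} if $r_S$ has a pole along $x=0$.

\begin{lemma}\label{L:polar}
Let $S$ be polar. Then the pole of $r_S$ along $x=0$ is simple, with residue $cP$ for some $c\in\CC^*$. The function $r_{V,S}$ extends meromorphically to $\Delta\times\CC$, and its polar divisor consists of lines $u=\mathrm{const}$ and $x=\mathrm{const}$.
\end{lemma}

\begin{proof}
Let $\Theta(u)x^{-m}$ be the leading term of $r_S$. The leading coefficient at $y=0$ of (\ref{E:star}) on $(S,S,V)$ is
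\begin{equation}\label{E:leading}
r^{13}(u,x)\,\Theta^{12}(v)=\Theta^{12}(u+v)\,r^{23}(u,x).
\end{equation}
By Lemma \ref{L:onto}, $a^{(1)}\Theta(v)=\Theta(u+v)a^{(2)}$ for all $a\in\End(S)$. So $\Theta$ is constant. Unitarity gives $\Theta^{21}=\pm\Theta$, whence also $a^{(2)}\Theta=\Theta a^{(1)}$, and $\Theta=cP$. The terms of lowest degree in $(x,y)$ of (\ref{E:star}) on $(S,S,S)$ now give $(x-y)^m=x^m-y^m$. Thus $m=1$.

Consider (\ref{E:star}) on $(V,S,S)$, together with the same equation for $(u+v,-v)$ in place of $(u,v)$. This is a square linear system for $r^{13}(u,x)$ and $r^{13}(u+v,x)$, whose coefficients involve $r_{V,S}$ only at $y$ and $t=x-y$. Its determinant is not identically zero. Indeed, as $t\to0$, its matrix multiplied by $t$ tends to the invertible map $(Z,Z')\mapsto(cP^{23}Z',cP^{23}Z)$. Suppose $r_{V,S}$ is meromorphic for $u\in\Delta$, $|x|<R$. Cramer's rule then gives a function which is meromorphic for $u,v,u+v\in\Delta$ and $|y|,|t|<R$, and which equals $r^{13}(u,y+t)$ near the origin. It depends only on $(u,y+t)$, so it extends $r_{V,S}$ to $|x|<2R$. Iterating, we reach $\Delta\times\CC$.

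Finally, $r_S$ is generically an invertible operator, and (\ref{E:star}) gives
$$
r^{13}(w,x)=r^{23}(-v,x-y)^{-1}\bigl(r^{12}(w,y)r^{23}(w-v,x-y)-r^{13}(w-v,x)r^{12}(v,y)\bigr).
$$
If neither coordinate line through $(w,x)$ is polar, the right side is holomorphic near $(w,x)$ for suitable $v,y$.
\end{proof}

\noindent
By unitarity the same holds for $r_{S,V}$. Unless stated otherwise, a \emph{pole} of such a function is a number $\gamma$ for which $x=\gamma$ is a polar line.

\subsection{Poles of higher order}
The next statement is the key to the proof.

\begin{proposition}\label{P:key}
Let $S$ be polar, $M=\End(S)$, and let $\gamma$ be a pole of $r_{V,S}$. Then there are a homomorphism $\iota:M\to A$ such that $\eps_\gamma=\iota(1)$ is a central idempotent of $A$, and elements $D,N\in\eps_\gamma A$ commuting with each other and with $\iota(M)$, such that $N$ is nilpotent and
\begin{equation}\label{E:key}
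\eps_\gamma^{(1)}\,r(u,x)=\sum_{k\ge0}\frac{1}{k!}\bigl(e^{uD}(-N)^k\bigr)^{(1)}\,(\iota\ot1)\,\partial^kr_{S,V}(u,x-\gamma).
\end{equation}
The principal part of $r_{V,S}$ at $\gamma$ lies in $\eps_\gamma A\ot M$.
\end{proposition}

\begin{proof}
Write the principal part of the operator of $r_{V,S}$ as $c\sum_k\vartheta_k(u)(x-\gamma)^{-k-1}$, with $c$ as in Lemma \ref{L:polar} and $\vartheta_k(u):M\to A$. Multiply (\ref{E:star}) on $(V,S,S)$ by $(x-\gamma)^k(y-\gamma)^l$ and integrate over circles $|x-\gamma|=2s$, $|y-\gamma|=s$ with $s$ small. The last term is holomorphic in $y$ and drops out. In the first term on the right, the integral over $x$ picks up the residue $cP^{23}$ at $x=y$. Pairing the third factor with $a\in M$ and the second with $b\in M$, we obtain
$$
\vartheta_k(u)(a)\cdot\vartheta_l(v)(b)=\vartheta_{k+l}(u+v)(ab).
$$
This identity shows first that the $\vartheta_k$ are holomorphic on $\Delta$. It then shows that $\iota=\vartheta_0(0)$ is a homomorphism, that $D=\vartheta_0'(0)(1)$ and $N=\vartheta_1(0)(1)$ commute with each other and with $\iota(M)$, and that $\vartheta_k(u)(a)=e^{uD}N^k\iota(a)$. Since the pole has finite order, $N$ is nilpotent.

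Put $\Omega=(\iota\ot1)(P)$. The residue at $y=\gamma$ of (\ref{E:star}) on $(V,S,V)$, evaluated at $v=0$, reads
$$
r^{13}(u,x)\,\Omega^{12}=\sum_k\frac1{k!}\bigl(e^{uD}(-N)^k\bigr)^{(1)}\,\Omega^{12}\,\partial^kr^{23}(u,x-\gamma).
$$
By unitarity, the residue at $x=\gamma$ of (\ref{E:star}) on $(V,V,S)$, evaluated at $u=0$, reads
$$
\Omega^{13}\,r^{12}(v,y)=\sum_k\frac1{k!}\bigl(e^{vD}(-N)^k\bigr)^{(1)}\,\partial^kr^{32}(v,y-\gamma)\,\Omega^{13}.
$$
Take the trace over the factor $S$ in these two identities. We find that both $r\,\eps_\gamma^{(1)}$ and $\eps_\gamma^{(1)}r$ equal the right side of (\ref{E:key}). In particular $\eps_\gamma$ is central.
\end{proof}

Call an irreducible module $S'$ a \emph{translate} of $S$ if
\begin{equation}\label{E:translate}
r_{S',V}(u,x)=e^{\delta u}(\phi\ot1)\,r_{S,V}(u,x-\gamma)
\end{equation}
for some $\gamma,\delta\in\CC$ and some algebra isomorphism $\phi:\End(S)\to\End(S')$. By unitarity, $r_{S'}=(\phi\ot\phi)r_S$ in this case. So we get an equivalence relation on polar modules.

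\begin{corollary}\label{C:blocks}
Let $S$ be polar and $M=\End(S)$.
\begin{enumerate}
\item The poles of $r_S$ form a discrete subgroup $\Gamma_S\subset\CC$, and there are homomorphisms $\delta:\Gamma_S\to\CC$ and $\phi:\Gamma_S\to\Aut(M)$ with
\begin{equation}\label{E:period}
r_{S,V}(u,x+\gamma)=e^{\delta(\gamma)u}(\phi_\gamma\ot1)\,r_{S,V}(u,x).
\end{equation}
\item There is a central idempotent $\eps_S\in A$ such that all composition factors of $\eps_SV$, and none of $(1-\eps_S)V$, are translates of $S$. The function $r_{S,(1-\eps_S)V}$ has no poles. Moreover, $\eps_SV\cong S\ot W$, and there are commuting $D,Y\in\End(W)$ with
\begin{equation}\label{E:block}
\eps_S^{(1)}r(u,x)=e^{uD^{(1)}}\,r_{S,V}\bigl(u,x+Y^{(1)}\bigr).
\end{equation}
\item Let $S_j$ be polar modules, no two of them translates. Then the restriction of $r$ to $\bigoplus\eps_{S_j}V$ is equivalent to $(r_{\oplus S_j})^Y$ for some $Y$.
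\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{E:key}), the algebra $\eps_\gamma A$ is generated by $\iota(M)$, $D$ and $N$. So $D$ and $N$ are central, and act on an irreducible module $S'$ with $\eps_\gamma S'\ne0$ by scalars $\delta$ and $0$. This gives (\ref{E:translate}). Conversely, (\ref{E:translate}) implies that $\gamma$ is a pole of $r_{S',S}$, so $\eps_\gamma S'\ne0$.

Taking $S'=S$ gives (\ref{E:period}) for every $\gamma\in\Gamma_S$. Hence $\Gamma_S+\gamma=\Gamma_S$. The pair $(\delta(\gamma),\phi_\gamma)$ is determined by the residue at $\gamma$, and (1) follows.

Let $\eps_S$ be the supremum of the central idempotents $\eps_\gamma$. Write it as a finite sum of orthogonal central idempotents, each lying below some $\eps_\gamma$. On each piece use (\ref{E:key}) and put $Y=-\gamma-N$. This proves (2). Applying (\ref{E:block}) to both tensor factors, by means of unitarity, shows that the restriction in (3) is $e^{u(D^{(1)}-D^{(2)})}(r_{\oplus S_j})^Y$. This is a twist (\ref{E:twists}).
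\end{proof}

\begin{remark}\label{R:shift}
If $r$ is a solution with values in $M\ot M$, meromorphic on $\Delta\times\CC$, then $r^Y$ is a solution: substitute the commuting operators $x_k+Y^{(k)}$ for $x_k$ in (\ref{E:star}). Rescaling $r$ changes $r^Y$ by an equivalence, provided $Y$ is rescaled too; the extra factor $e^{c_1u(Y^{(1)}-Y^{(2)})}$ is a twist. Applying the first twist (\ref{E:twists}) with $\beta\in M$ to $r$ changes $r^Y$ by the same twist and by conjugation with $e^{Y\beta}$. So these normalizations may be applied freely to $r_{\oplus S_j}$ in Corollary \ref{C:blocks}(3).
\end{remark}

\subsection{Elliptic solutions}

\begin{proposition}\label{P:ell}
The function (\ref{E:ell}) is a solution. Conversely, let $S$ be a polar module for a solution $r$, with $\Gamma_S$ of rank two. Then $r=r_{\eps_SV}\oplus r_{(1-\eps_S)V}$, and the first summand is elliptic.
\end{proposition}

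\begin{proof}
Fix an elliptic datum. For generic $u$, every entire function $f:\CC\to M$ with
\begin{equation}\label{E:quasi}
f(x+1)=\phi_1f(x),\qquad f(x+\tau)=e^{-2\pi iu}\phi_\tau f(x)
\end{equation}
vanishes. Indeed, the $k$-th Fourier coefficient of $e^{-2\pi ix\mathsf a}f(x)$ is killed by the invertible operator $e^{2\pi i(u+\tau\mathsf a-\mathsf b+k\tau)}-1$. Hence (\ref{E:ell}) is the only function which satisfies (\ref{E:quasi}) in the first factor, has simple poles on the lattice and no others, and has residue $P$ at $0$.

By this uniqueness, (\ref{E:ell}) is invariant under $\phi_1\ot\phi_1$ and $\phi_\tau\ot\phi_\tau$. Therefore $-r^{21}(-u,-x)$ has the same three properties, and $r$ is unitary. As a function of $x_1$, the difference of the two sides of (\ref{E:star}) satisfies (\ref{E:quasi}) with parameter $u+v$. Its residue at $x_1=x_2$ vanishes because $r^{13}P^{12}=P^{12}r^{23}$, and its residue at $x_1=x_3$ vanishes by unitarity. So the difference is zero.

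For the converse, note that $\delta$ is not of the form $\gamma\mapsto\lambda\gamma$. Otherwise $e^{-\lambda ux}(\tr\ot\tr)r_S(u,x)$ would be an elliptic function with a single simple pole. After a rescaling we may thus assume that $\Gamma_S=\ZZ+\tau\ZZ$, $\delta(1)=0$, $\delta(\tau)=-2\pi i$ and $c=1$. Then $r_S$ is given by (\ref{E:ell}). The function $r_{S,(1-\eps_S)V}$ is entire in $x$ and satisfies (\ref{E:quasi}), so it vanishes. Corollary \ref{C:blocks} and unitarity finish the proof.
\end{proof}

\subsection{Trigonometric solutions}
Let $S_j$ be polar modules with $\Gamma_{S_j}=\ZZ\gamma_j\neq0$, no two of them translates. Put $S=\bigoplus S_j$, $M_j=\End(S_j)$ and $M=\prod M_j$. In this subsection $r$ denotes $r_S$. Let $r_{jk}$ be its components in $M_j\ot M_k$, and $\rho_{jk}$ their operators. For $j\ne k$ they have no poles. The function $r_{jj}$ has simple poles on $\ZZ\gamma_j$, with residue $c_jP$ at $0$. By (\ref{E:period}) and unitarity,
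\begin{equation}\label{E:T}
\begin{aligned}
r_{jk}(u,x+\gamma_j)&=e^{\delta_ju}(\phi_j\ot1)r_{jk}(u,x),\\
r_{jk}(u,x-\gamma_k)&=e^{-\delta_ku}(1\ot\phi_k)r_{jk}(u,x).
\end{aligned}
\end{equation}
We choose the signs of the $\gamma_j$ so that the numbers $\kappa_j=-\gamma_j/(2\pi ic_j)$ lie in an open half-plane bounded by a line through $0$.

Write $\phi_j=\Ad e^{\gamma_jg_j}$, where no two eigenvalues of $g_j\in M_j$ differ by a non-zero multiple of $2\pi i/\gamma_j$. Put
$$
z_j=e^{2\pi ix/\gamma_j},\qquad L_j=\Ad(e^{xg_j})\,M_j[z_j^{\pm1}],\qquad L=\prod L_j .
$$
Thus $L_j$ consists of the exponential polynomials $\xi$ with $\xi(x+\gamma_j)=\phi_j\xi(x)$. The algebra $L$ is the sum of the generalized eigenspaces $L^\mu$ of $\partial$. Evaluation at $0$ embeds each $L^\mu$ into $M$, which gives it a norm, and identifies $L^0$ with an algebra of all block-diagonal matrices of some shape. The trace
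$$
\st(\xi)=\sum_j\frac{\kappa_j}{\gamma_j}\int_0^{\gamma_j}\tr\xi_j(x)\,dx
$$
equals $\sum\kappa_j\tr\xi_j(0)$ on $L^0$, and the form $\st(\xi\eta)$ pairs $L^\mu$ perfectly with $L^{-\mu}$.

Let $\lambda_j=\delta_j/\gamma_j$. For $j\ne k$, convolution with $\rho_{jk}$ over a period $\gamma_k$ commutes with $\partial$ and, by (\ref{E:T}), maps $e^{\lambda_kux}L_k$ to $e^{\lambda_jux}L_j$. If $\lambda_j\ne\lambda_k$ and $u$ is generic, then $\partial$ has disjoint spectra on these spaces. So all Fourier coefficients of $r_{jk}$ vanish. Thus $r$ splits according to the values of $\lambda_j$, and after rescaling each summand \emph{we may assume that all $\delta_j$ are zero}.

For generic $u$ define operators $R^\pm_u$ on $L$ by
$$
(R_u^\pm\xi)_j(x)=\sum_k\frac{\kappa_k}{\gamma_k}\int_{y_k}^{y_k+\gamma_k}\rho_{jk}(u,x-y)\,\xi_k(y)\,dy,\qquad \pm\,\mathsf{Im}\frac{x-y_k}{\gamma_k}>0 .
$$
We say that $x$ lies \emph{above}, respectively \emph{below}, the contour. These operators commute with $\partial$, and $R_u^+-R_u^-=1$ by the residue theorem. Let $\xi$ run through a basis of $L$ adapted to the $L^\mu$, with dual basis $\xi^*$. For $x$ above $y$, the Fourier expansion of $r$ is
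\begin{equation}\label{E:Fourier}
r(u,x-y)=\sum_\xi(R^+_u\xi)(x)\ot\xi^*(y).
\end{equation}
The function $\rho_{jj}(u,x)-\kappa_j^{-1}(1-z_j)^{-1}\Ad e^{xg_j}$ is entire in $x$, and Fourier coefficients of entire periodic functions decay faster than any exponential. So if $\Pi$ is the projection onto non-negative powers of the $z_j$, then
\begin{equation}\label{E:decay}
\bigl\|(R^+_u-\Pi)|_{L^\mu}\bigr\|=O\bigl(e^{-s|\mu|}\bigr)\quad\text{for every }s>0 .
\end{equation}
Put $I_u=\{(R_u^+\xi,R_u^-\xi)\mid\xi\in L\}\subset L\times L$, and give $L\times L$ the trace $(a,b)\mapsto\st(a)-\st(b)$. The next lemma is a version of the familiar relation between AYBE, Rota--Baxter operators \cite{Ag} and isotropic subalgebras \cite{P3}.

\begin{lemma}\label{L:RB}
A function $r$ with the above poles and periodicities is a solution if and only if $I_u\perp I_{-u}$ and $I_uI_v\subseteq I_{u+v}$ for generic $u,v,u+v$.
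\end{lemma}

\begin{proof}
By (\ref{E:Fourier}) and its analogue for $R^-$, unitarity means that the adjoint of $R_u^+$ is $-R_{-u}^-$. This is the condition $I_u\perp I_{-u}$, because
$$
R_u^+\xi\cdot R_v^+\eta-R_u^-\xi\cdot R_v^-\eta=R_u^+\xi\cdot\eta+\xi\cdot R_v^-\eta .
$$
Assume it, and write $-r^{23}(-v,x_2-x_3)=r^{32}(v,x_3-x_2)$ in (\ref{E:star}). Pair the third factor with $\xi(x_3)$ and the second with $\eta(x_2)$, and integrate over periods. Among variables belonging to the same $j$, place $x_2$ above $x_3$, and place $x_1$ above, respectively below, the others. The result is
$$
R_u^\pm\xi\cdot R_v^\pm\eta=R_{u+v}^\pm\bigl(R_u^+\xi\cdot\eta+\xi\cdot R_v^-\eta\bigr),
$$
which says that $I_uI_v\subseteq I_{u+v}$. Conversely, these identities say that the two sides of (\ref{E:star}) have the same Fourier coefficients.
\end{proof}

\begin{proposition}\label{P:trig}
The solution $r=r_S$ is a direct sum of solutions which take the form (\ref{E:trig}) after a rescaling and a twist of the first kind (\ref{E:twists}) with $\beta\in M$. The $S_j$ correspond to the cycles of $\sv$.
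\end{proposition}

\begin{proof}
The argument has six steps.

\step{A triangular decomposition} For generic $u$ let $\fn_\pm(u)$ be the generalized kernel of $R_u^\mp$. Let $\fh(u)$ be the sum of the other generalized eigenspaces of $R^+_u$, and $\fb_\pm(u)=\fh(u)\oplus\fn_\pm(u)$. Define the Cayley transforms
$$
C_u=R_u^-(R_u^+)^{-1}\ \text{ on }\fb_+(u),\qquad C'_u=R_u^+(R_u^-)^{-1}\ \text{ on }\fb_-(u).
$$
They are bijective on $\fh(u)$ and locally nilpotent on $\fn_\pm(u)$. We have $I_u=\{(a,b)\mid R^-_ua=R^+_ub\}$. Hence $a\in\fb_+(u)$ if and only if there is an infinite sequence $a=a_0,a_1,\dots$ with all $(a_k,a_{k+1})\in I_u$. In that case $a_k=C_u^ka$, and $a\in\fn_+(u)$ if and only if the sequence is eventually zero.

By Lemma \ref{L:RB} such sequences can be multiplied. So $\fb_+(u)\fb_+(v)\subseteq\fb_+(u+v)$, a product lies in $\fn_+$ if one of its factors does, and
\begin{equation}\label{E:mult}
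C_{u+v}(ab)=C_u(a)\,C_v(b).
\end{equation}
The same holds for $\fb_-$, $\fn_-$ and $C'$. By unitarity, $\fb_\pm(u)=\fn_\pm(-u)^\perp$, and $C'_{-u}$ is adjoint to $C_u$.

\step{Independence of $u$} In each $L^\mu$, extend the families $\fb_\pm(u)$ and $\fn_\pm(u)$ holomorphically over $\Delta$. The algebras $\fn_\pm(0)\cap L^0$ are isotropic. By the choice of the $\kappa_j$, they contain no non-zero idempotent, so they are nilpotent. Their powers applied to $S$ give two flags, compatible with the blocks of $L^0$. In each block choose a basis adapted to both flags; this gives a basis $(s_a)$ of $S$.

Identify $L_j$ with $M_j[z_j^{\pm1}]$ and write $e_{ab}$ for the matrix units in this basis. Each $e_{aa}\in L^0$ preserves both flags. So it is orthogonal to $\fn_\pm(0)$ and lies in $\fb_\pm(0)$. Consequently $\fb_\pm(u)$ and $\fn_\pm(u)$ are stable under multiplication by the $e_{aa}$ on either side. Each $e_{aa}L^\mu e_{bb}$ is spanned by at most one monomial $e_{ab}z_j^k$. Hence these four families are spanned by monomials and are constant. We now omit $u$ from their notation, and have $1\in\fh=\fb_+\cap\fb_-$.

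By (\ref{E:mult}), $C_u$ is holomorphic in $u$, and $C_u(a)=C(a)C_u(1)$ for an endomorphism $C=C_0$ of $\fb_+$ commuting with $\partial$. As $C_u$ is generically bijective on $\fh$, the elements $C_u(1)$ form a one-parameter group in the centre of $\fh$, and $C$ restricts to an automorphism of $\fh$.

\step{A total preorder} On the vectors $z_j^ks_a$ with $s_a\in S_j$, put $z_j^ks_b\preceq z_j^ls_a$ if $e_{ab}z_j^{l-k}\in\fb_+$. This relation is reflexive and transitive. Since $\fn_+=\fb_+^\perp$, it is total, $\fn_+$ corresponds to strict inequalities, and $\fh$ to equivalences.

Let $k\gg0$. By (\ref{E:decay}), $(R_u^+)^{\dim M}$ does not kill $e_{ab}z_j^k$. So this monomial is not in $\fn_-$, and $s_b\preceq z_j^ks_a$ for all $a,b$. There are now two cases. If $z_js_a\preceq s_a$ for some $a$, then all the vectors are equivalent and $L_j\subseteq\fh$. Otherwise the equivalence classes are finite and form an ordered set isomorphic to $\ZZ$, on which $z_j$ acts by a positive shift.

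The first case cannot occur. Indeed, $C$ permutes the finitely many indecomposable factors of $\fh$, so a power $C^m$ would preserve $L_j$. Then $C_u^m(z_j^k)=\lambda\nu^kz_j^k$ with $\lambda,\nu\ne0$ independent of $k$. On $\fh$ we have $R_u^+R_u^-=C_u(1-C_u)^{-2}$. So on the space $L^\mu$ containing $z_j^k$, this operator would have an eigenvalue of modulus at least $e^{-O(k)}$. This contradicts (\ref{E:decay}), as $\Pi(\Pi-1)=0$.

\step{The grading} Let $Q$ be the set of equivalence classes modulo the $z_j$, and let $\sv$ be the passage to the next class. The distance between classes defines a grading $L=\bigoplus_{m\in\ZZ}L_{[m]}$ with
$$
L_{[0]}=\fh,\qquad\fn_\pm^m=\bigoplus_{k\ge m}L_{[\pm k]},\qquad L_{[\pm m]}=\fn_\pm^m\cap(\fn_\mp^{m+1})^\perp\quad(m\ge1).
$$
It is preserved by $\partial$. It is also preserved by $C_u$, because $C_u$ preserves the powers of $\fn_+$ and its adjoint preserves those of $\fn_-$.

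The primitive central idempotents $p_q$, $q\in Q$, of $\fh$ are killed by the derivation $\partial$. So they are constant and define a decomposition $S=\bigoplus U_q$. Evaluation at $0$ identifies $L_{[m]}p_q$ with $\Hom(U_q,U_{\sv^mq})$. On the semi-simple algebra $\fh$ we have $\partial=\ad\beta$, for a unique $\beta\in\fh$ which is traceless on each $U_q$. This $\beta$ is constant, since $\partial\beta=[\beta,\beta]$. The derivation $\partial-\ad\beta$ acts on the simple $\fh$-bimodule $L_{[1]}p_q$ by a scalar $\ell(q)$. Thus for $m\ge0$ the space $L_{[m]}p_q$ consists of the functions
\begin{equation}\label{E:basis}
\exp\Bigl(x\sum_{b=0}^{m-1}\ell(\sv^bq)\Bigr)\,e^{x\beta}a\,e^{-x\beta},\qquad a\in\Hom(U_q,U_{\sv^mq}).
\end{equation}
Looking at $z_j$, we see that the sum of $\ell$ over the cycle $j$ is $2\pi i/\gamma_j\ne0$.

\step{The datum} Define $\sh$ and $\alpha$ by $C_u(p_q)=e^{u\alpha(q)}p_{\sh q}$. Since $1-C_u=(R_u^+)^{-1}$ is generically invertible, $\alpha$ has non-zero sum over each cycle of $\sh$. In terms of values at $0$, we have $C=\Ad T$ on $\fh$ for some $T$ with $T(U_q)=U_{\sh q}$. By the uniqueness of $\beta$, the operator $T$ commutes with $\beta$.

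Let $F$ be the set of $q$ with $C(L_{[1]}p_q)\ne0$. For $q\in F$ this image lies in $p_{\sh\sv q}L_{[1]}p_{\sh q}$, so $\sh\sv q=\sv\sh q$. We get $\ell(\sh q)=\ell(q)$ because $C$ commutes with $\partial-\ad\beta$, and $\alpha(\sv q)=\alpha(q)$ because $C_u(1)$ commutes with the image of $C$. By Schur's lemma, $C=\nu_q\Ad T$ on $L_{[1]}p_q$ with $\nu_q\ne0$.

The set $F$ contains no cycle of $\sh$, since $C_u$ is locally nilpotent on $\fn_+$. On $\fn_+$ we have $C_u=-\sum_{l=1}^{\dim M}(-R_u^-)^l$. So by (\ref{E:decay}) the elements $C_u(z_j^k)=C(z_j)^kC_u(1)$ decay faster than any exponential in $k$, and $C(z_j)$ is nilpotent. If $F$ contained the cycle $j$ of $\sv$, then $C(z_j)$ would be a non-zero multiple of some $z_{j'}$. Hence $F$ contains no cycle of $\sv$. We can therefore rescale the maps $T|_{U_q}$ so that all $\nu_q$ become $1$. This gives a trigonometric datum.

\step{The formula} The relation $I_u\perp I_{-u}$ gives $\st(p_{\sh q})=\st(p_q)$. So $\kappa_j$ is constant along each orbit of $\langle\sh,\sv\rangle$. The operators $C_u$ and their adjoints, and hence $r$, split according to these orbits. Multiplying each summand by a constant, we may assume that all $\kappa_j=1$.

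For $m\ge0$, the map $C^k$ is $\Ad T^k$ on $L_{[m]}p_q$ if $(q,k,m)$ is a rectangle, and is zero otherwise. As $\xi$ runs through a basis of $L_{[m]}p_q$, we have $\sum\xi(0)\ot\xi^*(0)=(p_{\sv^mq}\ot p_q)P$. Now insert (\ref{E:basis}) into (\ref{E:Fourier}). On $\fb_+$ we have $R_u^+=(1-C_u)^{-1}=\sum_{k\ge0}C_u^k$, which gives the first sum in (\ref{E:trig}). On $\fn_-$ the operator $R_u^+$ is adjoint to $-\sum_{k\ge1}C_{-u}^k$, which gives the second. Both appear conjugated by $e^{x\beta^{(1)}}$. Since $\beta$ commutes with $T$ and all $p_q$, it is a symmetry of (\ref{E:trig}).
\end{proof}

\begin{proposition}\label{P:trigconv}
For every trigonometric datum, (\ref{E:trig}) is a solution. It has infinitely many polar lines $u=\mathrm{const}$.
\end{proposition}

\begin{proof}
For a cycle $j$ of $\sv$ put $\gamma_j=2\pi i/\sum_{q\in j}\ell(q)$. The functions (\ref{E:basis}) with $\beta=0$, together with the $z_j^{-1}$, generate a graded algebra $L$ of the kind considered above. Take $\kappa_j=1$. We regard $L_{[m]}p_q$ as a path of signed length $m$ on the cycle through $q$, and label the edge between $q$ and $\sv q$ by $q$.

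Let $\fl$ be the span of the paths having all edges in $F$, and $\fl'$ the span of those having all edges in $\sh(F)$. Let $\fm$ be the span of the positive paths not in $\fl$, and $\fm'$ that of the negative paths not in $\fl'$. Then $\fl\oplus\fm$ and $\fl'\oplus\fm'$ are algebras with ideals $\fm$ and $\fm'$. By the axioms of a datum, the rule $a\mapsto e^{u\alpha(q)}TaT^{-1}$ on paths starting at $q$ defines bijections $G_u:\fl\to\fl'$ with $G_{u+v}(ab)=G_u(a)G_v(b)$. Hence the spaces
$$
I_u=\{(a,G_ua)\mid a\in\fl\}\oplus(\fm\times0)\oplus(0\times\fm')
$$
satisfy $I_uI_v\subseteq I_{u+v}$. Also $I_u\perp I_{-u}$, since the trace vanishes on $I_0$.

On paths of non-negative length, let $C_u$ be $G_u$ on $\fl$ and zero on $\fm$. On paths of negative length, let $C'_u$ be $G_u^{-1}$ on $\fl'$ and zero on $\fm'$. Then $I_u$ is the space attached to the operators $R^+_u$ and $R^+_u-1$, where $R^+_u$ is $(1-C_u)^{-1}$ on the first kind of path and $-C'_u(1-C'_u)^{-1}$ on the second. As in the last step above, (\ref{E:Fourier}) for this operator is (\ref{E:trig}). In particular, (\ref{E:trig}) satisfies (\ref{E:T}) with $\delta_j=0$. Its poles in $x$ come from the terms with $k=0$; they are simple, lie on $\ZZ\gamma_j$, and give $c_j=-\gamma_j/(2\pi i)$. So Lemma \ref{L:RB} applies.

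Finally, on the span of the $p_q$ the operator $(1-C_u)^{-1}$ has infinitely many poles in $u$. It is obtained by integrating $r$ over $x$, which proves the last claim.
\end{proof}

\subsection{Rational solutions}
Let $\kK$ be the field of meromorphic germs at $x=0$.

\begin{lemma}\label{L:finite}
Let $M$ be a matrix algebra. Let $E_1,E_2,E_3\subset M\ot\kK$ be $\CC$-subspaces of equal finite dimension, each spanning $M\ot\kK$ over $\kK$, with $E_1E_2\subseteq E_3$. Then $\dim E_1=\dim M$.
\end{lemma}

\begin{proof}
Each $E_k$ contains invertible elements. For invertible $f\in E_1$ we have $fE_2=E_3$. So $f^{-1}E_1$ lies in the finite-dimensional algebra $B=\{a\mid aE_2\subseteq E_2\}$. As $B$ spans $M\ot\kK$, its radical is zero. Its centre lies in $\kK$ and hence equals $\CC$. So $B$ is a matrix algebra, and $B\ot\kK\to M\ot\kK$ is bijective.
\end{proof}

For an $A$-module $V'$ and $k\le\infty$, let $\kE_u^k(V')\subset A\ot\kK$ be the span of the first tensor components of the functions $\partial^lr_{V,V'}(u,\cdot)$ with $l\le k$. Expand (\ref{E:star}) at $x_2=x_3=0$. If $r_{V',V''}$ has no pole at $0$, we get
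\begin{equation}\label{E:E1}
\kE^k_u(V')\,\kE_v^l(V'')\subseteq\kE^k_{u+v}(V')+\kE^l_{u+v}(V'').
\end{equation}
Without any assumption on poles, we get
\begin{equation}\label{E:E2}
\kE^\infty_u(V')\,\kE_v^\infty(V')\subseteq\kE^\infty_{u+v}(V').
\end{equation}
Here one first multiplies by a power of $x_2-x_3$, which is injective on power series with coefficients taken modulo $\kE^\infty_{u+v}(V')$.

\begin{lemma}\label{L:exppol}
Let $S$ be polar with $\Gamma_S=0$, and $V''=(1-\eps_S)V$. For generic $u$, the functions $x\,r_S(u,x)$ and $r_{V'',S}(u,x)$ are exponential polynomials in $x$.
\end{lemma}

\begin{proof}
We use a ring of scalar multipliers, as is done for the classical Yang--Baxter equation in \cite{Ab}. Let $\rho$ and $\rho''$ be the operators of $r_S$ and $r_{V'',S}$, and let $\kE_u$ be the image of $\kE^\infty_u(S)$ on $S\oplus V''$. Its elements are pairs $(f,f'')$ with $f''$ entire, and such a pair is determined by the principal part of $f$ at $0$. Call $(\varphi,\Phi)$ a \emph{multiplier} if $\varphi$ is a scalar meromorphic function on $\CC$ without poles outside $0$, $\Phi$ is an entire $\End(V'')$-valued function, and $(\varphi,\Phi)\kE_u\subseteq\kE_u$. Multipliers form a $\partial$-stable algebra. Let $Z$ be the algebra of their first components.

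By \cite{Ra}, there is a multilinear non-commutative polynomial, of some degree $n\ge2$, whose values on $\End(S)$ are scalar and not all zero. Evaluate it on elements $(\rho,\rho'')(u_k,x)a_k\in\kE_{u_k}$, where the $u_k$ are small and have sum zero. By (\ref{E:E2}) we obtain $\varphi\in Z$ with a pole of order $n$.

An element of $Z$ vanishing at $0$ is zero, since its product with $\rho(u,x)(1)$ has no principal part. So the elements of $Z$ with pole order at most $k$ form a space of dimension at most $k+1$. Hence $\varphi$ and $\varphi'$ are algebraically dependent. If $\varphi$ were not rational, it would take a general value infinitely often, by Picard's theorem. At two of these points $\varphi'$ would agree, and uniqueness for the differential equation would make $\varphi$ periodic. This is impossible, as $\varphi$ has exactly one pole.

So $\varphi\in\CC[x^{\pm1}]$, and after differentiating we may assume $\varphi\in\CC[x^{-1}]$. The degrees of $\varphi$ and $\varphi'$ are coprime, so $Z$ contains a non-zero ideal of $\CC[x^{-1}]$. The largest such ideal is $\partial$-stable. Hence there is a multiplier $(x^{-m},\Phi)$ with $m\ge1$.

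Consider $\bigl((x^{-m},\Phi(x))-y^{-m}\bigr)\cdot(\rho,\rho'')(u,x-y)b$ for $b\in\End(S)$. Its Laurent coefficients at $y=0$ lie in $\kE_u$. They have poles of order at most $m$, because $(y^m-x^m)\rho(u,x-y)$ is entire. So they span a finite-dimensional space. Thus
$$
(y^m-x^m)\,\rho(u,x-y)\qquad\text{and}\qquad\bigl(1-y^m\Phi(x)\bigr)\,\rho''(u,x-y)
$$
are finite sums of products $f(x)g(y)$. Applying $(\partial_x+\partial_y)^{m-1}$ to the first shows the same for $(x-y)\rho(u,x-y)$.

Next, $x^{-mk}=\nu_k\,\partial^{m(k-1)}x^{-m}$ with $|\nu_k|=(m-1)!/(mk-1)!$. A multiplier with zero first component annihilates $\kE_u$. Therefore
$$
\Phi(x)^k\rho''(u,x-y)=\nu_k\,\bigl(\partial^{m(k-1)}\Phi\bigr)(x)\,\rho''(u,x-y).
$$
By Cauchy's estimates, the right side decays faster than any exponential in $k$. So the left side vanishes for $k=\dim V''$. Multiplying the second function above by $\sum_{l<k}y^{ml}\Phi(x)^l$, we see that $\rho''(u,x-y)$ is a finite sum of products as well. An entire function whose translates span a finite-dimensional space is an exponential polynomial.
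\end{proof}

\begin{proposition}\label{P:rat}
Let $r$ be completely reducible, with $\Gamma_S=0$ for all polar $S$. Then $r$ is a direct sum of rational solutions. If $r$ is irreducible and non-zero, it is non-degenerate.
\end{proposition}

\begin{proof}
The algebra $A$ is semi-simple, and we may assume $AV=V$. Write $V=V^{\mathrm p}\oplus V^{\mathrm n}$, separating polar from non-polar summands.

\step{There is no pole at $0$ on $V^{\mathrm n}$} Suppose that $S,S'$ are non-polar and $r_{S,S'}$ has a pole at $0$, with leading coefficient $\Theta(u)$. Let $K\neq0$ be the span of the first components of all $\Theta(u)$. Equation (\ref{E:leading}) holds on $(S,S',V)$ and shows that $K$ is a left ideal of $\End(S)$. On $(S,S',S')$ its right side is regular at $x=0$. So $\Theta^{13}(u)\Theta^{12}(v)=0$ and $K^2=0$, which is impossible. By Corollary \ref{C:blocks}, $r_{V^{\mathrm p},V^{\mathrm n}}$ has no poles either.

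\step{Exponential polynomials} Let $S$ be non-polar, $M=\End(S)$, and let $E_u^k\subset M\ot\kK$ be the image of $\kE_u^\infty(V^{\mathrm p})+\kE_u^k(V^{\mathrm n})$. For finite $k$ it is finite-dimensional, by Lemma \ref{L:exppol} and (\ref{E:block}). By (\ref{E:E1}) and (\ref{E:E2}), $E^k_uE^k_v\subseteq E^k_{u+v}$. The $\kK$-span of $E_u^\infty$ is $\partial$-stable, hence defined over $\CC$, hence equal to $M\ot\kK$ by Lemma \ref{L:onto}. Lemma \ref{L:finite} now gives $\dim E_u^k=\dim M$ for all large $k$, and so for $k=\infty$. Thus $r_{S,V}(u,\cdot)$ is an exponential polynomial.

If $V=S$, then $r(u,x-y)$ is a tensor of full rank in $E_u^\infty\ot E_{-u}^\infty$. Evaluation at a general point maps both spaces isomorphically onto $M$, so $r$ is non-degenerate. For polar $V$, non-degeneracy follows from that of the residue $cP$.

\step{Exponents} Combining the last step with Lemma \ref{L:exppol} and (\ref{E:block}), we find $0\ne d\in\CC[x]$ such that $d(x)r(u,x)$ is an exponential polynomial for generic $u$. The order of its minimal differential equation is bounded on an uncountable set of $u$. Hence its $x$-derivatives are linearly dependent over the field of meromorphic functions of $u$, and its exponents and coefficients are algebraic over that field.

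Let $S$ be any irreducible summand and $M=\End(S)$. Let $M_\mu(u)\subseteq M$ be the span of the first components of the part of $r_{S,V}(u,\cdot)$ with exponent $\mu$. The $\CC(x)$-span of the image of $\kE_u^\infty(V)$ on $S$ is $\partial$-stable, so it equals $\bigoplus_\mu e^{\mu x}\CC(x)M_\mu(u)$. By (\ref{E:E2}), $M_\mu(u)M_\nu(v)\subseteq M_{\mu+\nu}(u+v)$. Lemmas \ref{L:onto} and \ref{L:finite}, applied to the spaces $\bigoplus_\mu e^{\mu x}M_\mu(u)$, show that $M=\bigoplus_\mu M_\mu(u)$.

Let $H(u)$ act on $M_\mu(u)$ by $\mu$. It is holomorphic off a discrete set, and
$$
H(u+v)(ab)=H(u)(a)\,b+a\,H(v)(b).
$$
Differentiation gives $H'(u)(a)\,b=a\,H'(v)(b)$. So $H'$ is a constant scalar $\lambda_S$, and $H(u)=u\lambda_S+\ad\beta_S$ with $\ad\beta_S$ semi-simple. Collect these into a central element $\lambda\in A$ and an element $\beta\in A$. Then $r$ is obtained from a function rational in $x$ by applying $\exp x(u\lambda+\ad\beta)$ to the first factor. By unitarity, it is also obtained from such a function by applying $\exp x(u\lambda-\ad\beta)$ to the second factor. Comparing exponents on common eigenspaces, we see that $\lambda^{(1)}r=\lambda^{(2)}r$ and that $\beta$ is a symmetry. So $r$ splits according to the eigenvalues of $\lambda$, and each summand is rational.
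\end{proof}

\subsection{Exchange of the spectral parameters and the splitting}
It remains to separate the trigonometric part from the rest. We use the involution
$$
r^\vee(u,x)=r(x,u)\,P,
$$
a version of which is studied in \cite{LP}. It preserves unitarity. It also preserves (\ref{E:AYBE}): after the flips are moved to the right, that equation for $r^\vee$ becomes
$$
r^{12}(x,u)r^{13}(y,u+v)=r^{13}(x+y,u+v)r^{32}(x,-v)+r^{23}(y,v)r^{12}(x+y,u),
$$
which by unitarity is (\ref{E:star}) with the last two factors exchanged. A \emph{dual subquotient} of $r$ is a solution $r'$ such that $(r')^\vee$ is a subquotient of $r^\vee$.

Call a solution \emph{periodic} if $V$ has a filtration by submodules such that on each graded piece $S$ the solution $r_S$ has a simple pole at $0$ with residue $cP$, and has some other pole. Call it \emph{aperiodic} if there is a filtration for which each $r_S$ either has no pole at $0$, or has a simple pole there with residue $cP$ and no other pole. A residue $cP$ forces irreducibility, so Lemma \ref{L:polar} provides the continuation needed in these definitions.

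\begin{lemma}\label{L:inherit}
Both properties pass to subquotients and to dual subquotients.
\end{lemma}

\begin{proof}
For subquotients, take the induced filtration. Let $V_2\subset V_1$ be submodules for $r^\vee$. Then $r$ maps $V_k\ot V_l$ to $V_l\ot V_k$. If $V'$ is a submodule for $r$, it follows that $r$ preserves $(V'\cap V_1)\ot V_1$. So the given filtration induces a filtration of the dual subquotient $V_1/V_2$ by submodules. By the Zassenhaus lemma, its graded pieces are dual subquotients of the original pieces $r_S$. If $r_S$ has no pole at $0$, neither has such a piece. If $S$ is polar, all residues of $r_S$ are invertible operators on $S\ot S$, by (\ref{E:period}). So a non-zero dual subquotient has the same poles, and has residue $cP$ at $0$.
\end{proof}

\begin{proposition}\label{P:split}
Let $\eps\in A$ be the sum of the distinct idempotents $\eps_S$ with $\Gamma_S\ne0$. Then $r=r_{\eps V}\oplus r_{(1-\eps)V}$.
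\end{proposition}

\begin{proof}
Let $\eta$ be the corresponding idempotent for $r^\vee$. Centrality gives $\eps^{(k)}r=r\eps^{(k)}$, $\eta^{(1)}r=r\eta^{(2)}$ and $\eta^{(2)}r=r\eta^{(1)}$. Hence $[\eps,\eta]^{(1)}r=0=r[\eps,\eta]^{(1)}$. Since $\eps\in A$, we get $[\eps,\eta]\eps=0=\eps[\eps,\eta]$. So $\eps$ and $\eta$ commute.

Suppose that $V'=\eps(1-\eta)V\ne0$, and let $r'$ be the restriction of $r$ to $V'\ot V'$. Then $r'$ is a dual subquotient of the periodic solution $r_{\eps V}$. Likewise $(r')^\vee$ is a dual subquotient of the aperiodic solution $(r^\vee)_{(1-\eta)V}$. Passing repeatedly to subquotients and dual subquotients, we reach a solution $r''$ such that both $r''$ and $(r'')^\vee$ are irreducible. By Lemma \ref{L:inherit}, the first is periodic and the second is aperiodic.

By Propositions \ref{P:ell} and \ref{P:trig}, $r''$ is equivalent to (\ref{E:ell}) or to (\ref{E:trig}). In both cases it has infinitely many polar lines $u=\mathrm{const}$; for (\ref{E:trig}) see Proposition \ref{P:trigconv}. But $(r'')^\vee$ is rational by Proposition \ref{P:rat}, so there are only finitely many such lines. This contradiction shows that $\eps=\eps\eta$. By symmetry, $\eps=\eta$. Hence $\eps^{(1)}r=r\eps^{(2)}=\eps^{(2)}r$, which is the assertion.
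\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (1) follows from Propositions \ref{P:ell} and \ref{P:trigconv} and Remark \ref{R:shift}.

Let $V_{\mathrm{ell}}$ and $V_{\mathrm{trig}}$ be the sums of the $\eps_SV$ with $\Gamma_S$ of rank two and one, and let $V_0=(1-\eps)V$. By Propositions \ref{P:ell} and \ref{P:split}, $r$ is the direct sum of its three restrictions, and $r_{\mathrm{ell}}$ has the required form. So has $r_{\mathrm{trig}}$, by Corollary \ref{C:blocks}(3), Proposition \ref{P:trig} and Remark \ref{R:shift}. The solution $r_0$ is aperiodic. Its constituents are aperiodic by Lemma \ref{L:inherit}, hence rational by Proposition \ref{P:rat}. The same proposition gives (3). Together with Lemma \ref{L:polar}, it shows that non-zero irreducible solutions are non-degenerate. The converse is clear, which proves (4).

For uniqueness, note that the composition factors of an elliptic, respectively trigonometric, solution are polar with $\Gamma_S$ of rank two, respectively one. For $r^Y$ this is seen by triangularizing $Y$. The property survives twists, because a symmetry normalizes $A$ and so, by Borel's fixed point theorem, preserves some composition series. A solution with rational constituents has no such factors. Hence the three submodules are determined by their composition factors.
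\end{proof}

\section{Some explicit solutions}

\subsection{Solutions attached to a pair of matrices}
Let $B=e^{2\pi iX}\in\GL(S)$ and $Y\in\End(W)$. Take $\phi_1=1$ and $\phi_\tau=\Ad B^{-1}$. Then (\ref{E:shift}) becomes
\begin{equation}\label{E:XY}
r(u,x)=\sigma\bigl(u+X^{(1)}-X^{(2)},\;x+Y^{(1)}-Y^{(2)}\bigr)\,P',
\end{equation}
where $P'$ interchanges the two copies of $S$ in $(S\ot W)^{\ot2}$. For $W=\CC$ this is, up to a constant factor, the solution $r_B$ of \cite{BH}. Indeed, both functions have period $1$ in $x$, transform by $e^{-2\pi iu}(1\ot\Ad B)$ under $x\mapsto x+\tau$, and have simple poles on the lattice with residue at $0$ proportional to $P$.

If $X$ and $Y$ are nilpotent Jordan blocks of sizes $k$ and $l$, the Taylor expansion of (\ref{E:XY}) is finite. The solution then has poles of orders $2k-1$ along $u=0$ and $2l-1$ along $x=0$. The case $k=l=2$ is the example from the introduction.

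\subsection{A surface made of three squares}
Let $Q=\{1,2,3\}$, $\sh=(12)$, $\sv=(13)$, $F=\emptyset$, $\alpha=\ell=1$ and $U_q=\CC$, and let $T$ be the permutation matrix of $\sh$. Then (\ref{E:trig}) reads
\begin{align*}
r(u,x)={}&\frac{e_{11}\ot e_{11}+e_{33}\ot e_{33}+e^x(e_{13}\ot e_{31}+e_{31}\ot e_{13})}{1-e^{2x}}+\frac{e_{22}\ot e_{22}}{1-e^x}\\
&+\frac{e^{2u}(e_{11}\ot e_{11}+e_{22}\ot e_{22})+e^u(e_{11}\ot e_{22}+e_{22}\ot e_{11})}{1-e^{2u}}+\frac{e^u\,e_{33}\ot e_{33}}{1-e^u}.
\end{align*}
This solution is completely reducible but is not a direct sum. Both $r$ and $r^\vee$ are degenerate.

\subsection{The third summand}\label{SS:third}
The following examples mark the limits of Theorem \ref{T:main}. Let $V=\CC^2$ and $n=e_{12}$.

\begin{example}
For any meromorphic germ $f$ with $f(-u,-x)=-f(u,x)$, the function $f(u,x)\,n\ot n$ is a solution, since every product in (\ref{E:AYBE}) vanishes. By Fay's identity, $\sigma(u,x)(n\ot1+1\ot n)$ is a solution too. In both cases all constituents are zero, so $r=r_0$.
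\end{example}

\begin{example}
Let $f$ be any odd meromorphic germ in one variable. Then
$$
r(u,x)=\frac Px+f(u)\,n\ot n\qquad\text{and}\qquad r^\vee(u,x)=\frac{1\ot1}{u}+f(x)\,n\ot n
$$
are solutions: in (\ref{E:star}) for $r$, the terms quadratic in $f$ vanish and the linear ones cancel in pairs. For $f$ a power of $u$ this example is Polishchuk's \cite[Section 1]{P2}. The first solution is non-degenerate, so rationality in $u$ cannot be required even in that case. The second is an invertible operator and has $1/u$ as its only constituent, yet it need not extend meromorphically to all $x\in\CC$. So complete reducibility cannot be dropped from Theorem \ref{T:main}(3).
\end{example}

\end{document}
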